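\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\subjclass[2020]{35B65, 35K67, 35K40, 35K55}

\begin{document}
\title[Higher integrability by Lipschitz projection]{Higher integrability for the singular porous medium system by projection onto Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

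\begin{abstract}
We give a short proof of the theorem of B\"ogelein, Duzaar and Scheven on the higher integrability of the gradient for porous medium systems in the range $\frac{(n-2)_+}{n+2}<m\le1$, including their quantitative estimate. On each time slice the solution is projected onto the convex set of maps with gradient bounded by $\lambda$. Convexity makes the projection an admissible test function, and an elementary comparison shows that it changes the solution only where the spatial maximal function of the gradient is large. No intrinsic cylinders, space-time coverings or reverse H\"older inequalities on small cylinders are needed.
\end{abstract}

\maketitle

\section{Introduction and results}

This note is concerned with weak solutions $u\colon\Omega_T\to\R^N$ of
\begin{equation}\label{eq:system}
  \partial_tu-\Div\mathbf A\big(x,t,u,D(|u|^{m-1}u)\big)=\Div F
  \quad\text{in }\Omega_T:=\Omega\times(0,T),
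\end{equation}
where $\Omega\subset\R^n$ is a bounded domain and $\mathbf A$ is coercive and of linear growth in the last variable. The model is $\partial_tu-\Delta(|u|^{m-1}u)=\Div F$. In the fast diffusion range
\begin{equation}\label{eq:range}
  m_c:=\frac{(n-2)_+}{n+2}<m\le1,
\end{equation}
B\"ogelein, Duzaar and Scheven \cite{BDS} proved that the gradient of $v:=|u|^{m-1}u$ lies in $L^{2+\eps}_{\rm loc}$ for some $\eps>0$, provided $F\in L^\sigma$ with $\sigma>2$. Our aim is a simpler proof of this result, with the same hypotheses, the same estimate and the same dependence of the constants; see Theorem~\ref{thm:main}.

To explain the idea, suppose that $v$ has compact support and that $F=0$. Put $p=\frac{1+m}{m}$. For a level $\lambda>0$ and each fixed time $t$, let $W(t)$ be the maximizer in
\[
  j(t):=\max\bigg\{\int_{\R^n}\Big[u(t)\cdot w-\tfrac1p|w|^p\Big]\dx\;:\;|Dw|\le\lambda\bigg\}.
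\]
For $m=1$ this is the $L^2$-projection of $v(t)$ onto the maps with $|Dw|\le\lambda$. It has two properties. First, $j'=\langle\partial_tu,W\rangle$ by convexity, so the time term vanishes when \eqref{eq:system} is tested with $W$, just as it does for $v$. Second, $W(t)=v(t)$ outside a super-level set of the spatial maximal function of $|Dv(t)|^q$, for some $q<2$. Testing with $v-W$ therefore gives
\[
  \int_{\{|Dv|>\lambda\}}|Dv|^2\dz
  \le c\,\lambda^2\,|\{v\ne W\}|
  \le c\,\lambda^{2-q}\int_{\{|Dv|>\kappa\lambda\}}|Dv|^q\dz ,
\]
and an integration in $\lambda$ yields the higher integrability. Only one cut-off function enters at each level, and no relation between space and time scales has to be chosen.

We briefly recall the earlier work. Higher integrability goes back to Gehring \cite{Gehring} and, for elliptic systems, to Meyers \& Elcrat \cite{ME}. Giaquinta \& Struwe \cite{GiSt} treated parabolic systems of quadratic growth, and Kinnunen \& Lewis \cite{KL1} treated the parabolic $p$-Laplacian by means of intrinsic cylinders. For non-negative solutions of porous medium equations the result is due to Gianazza \& Schwarzacher, in both the slow \cite{GS1} and the fast \cite{GS2} diffusion range. Systems were covered in \cite{BDKS} for $m\ge1$ and in \cite{BDS} for the range \eqref{eq:range}. The proof in \cite{BDS} constructs a family of sub-intrinsic cylinders and proves a Vitali lemma for it. It then derives Sobolev--Poincar\'e and reverse H\"older inequalities in two regimes from a gluing lemma, and combines them by a stopping time argument. The later extensions to doubly nonlinear systems \cite{MSS} and, under additional hypotheses, to $m\le m_c$ \cite{BDGL,Li} also rest on intrinsic cylinders. None of these steps occurs below.

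Several of our ingredients are classical. Lipschitz truncation was developed by Acerbi \& Fusco \cite{AF} and used for self-improving estimates by Lewis \cite{Lewis}. Its parabolic version \cite{KL2} is built on a Whitney decomposition in space-time. The map $v(t)\mapsto W(t)$ is a projection in the sense of Bregman \cite{Bregman}. The $L^2$-projection onto scalar Lipschitz functions is studied in \cite{BLR}, and almost optimal Lipschitz approximations are constructed by coverings in \cite{KK}. Lemma~\ref{lem:chain} is a variant of the chain rules of Br\'ezis \cite{Brezis} and Alt \& Luckhaus \cite{AL}, and the final integration in $\lambda$ is the usual one from \cite{Gehring,KL1,BDS}. What is new, to our knowledge, is that the exact projection is itself a Lipschitz truncation (Lemma~\ref{lem:local}), and its use as a parabolic test function.

\section{Notation and main result}

\subsection{Notation}
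We write $z=(x,t)$ and $\mathrm dz=\mathrm dx\,\mathrm dt$, and $\fint$ denotes a mean value. Vectors and matrices carry the Euclidean norm. We set
\[
  p:=\frac{1+m}{m}\ge2,\qquad \beta(a):=|a|^{p-2}a,\qquad v:=|u|^{m-1}u,
\]
so that $p'=1+m$, $u=\beta(v)$ and $|u|^{1+m}=|v|^p$. We use the cylinders
\[
  Q_R(z_o):=B_R(x_o)\times(t_o-R^p,t_o+R^p),\qquad
  C_R(z_o):=B_R(x_o)\times(t_o-R^2,t_o+R^2),
\]
and drop the center if it is the origin. Further, let
\begin{equation}\label{eq:exponents}
  d:=\frac{2(1+m)}{2(1+m)-n(1-m)},\qquad
  q:=\max\Big\{1,\frac{np}{n+p}\Big\},\qquad
  \gamma:=\frac4n+\frac4p-2=\frac4{nd}.
\end{equation}
The condition $m>m_c$ is equivalent to $\frac1n+\frac1p>\frac12$. Hence $q<2$, $\gamma>0$ and $d\ge1$, and $W^{1,2}$ embeds into $L^p$ on balls. Constants $c\ge1$ depend at most on $n,m$ and the numbers $\nu,L$ below. In Sections \ref{sec:aux} and~\ref{sec:proj} they depend only on $n$ and $m$.

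\subsection{General setting and results}
Let $\mathbf A\colon\Omega_T\times\R^N\times\R^{Nn}\to\R^{Nn}$ be a Carath\'eodory function such that, for some $0<\nu\le L$,
\begin{equation}\label{eq:growth}
  \mathbf A(x,t,u,\xi)\cdot\xi\ge\nu|\xi|^2,\qquad |\mathbf A(x,t,u,\xi)|\le L|\xi|
\end{equation}
for a.e.\ $(x,t)$ and all $(u,\xi)$.

\begin{definition}
Let $F\in L^2(\Omega_T,\R^{Nn})$. A map $u\in C^0((0,T);L^{1+m}(\Omega,\R^N))$ with $v\in L^2(0,T;W^{1,2}(\Omega,\R^N))$ is a \emph{weak solution} of \eqref{eq:system} if the flux $G:=\mathbf A(x,t,u,Dv)+F$ satisfies
\begin{equation}\label{eq:weak}
  \int_{\Omega_T}\big[u\cdot\partial_t\varphi-G\cdot D\varphi\big]\dz=0
  \qquad\text{for all }\varphi\in C_0^\infty(\Omega_T,\R^N).
\end{equation}
\end{definition}

The next two statements are the main theorem of \cite{BDS} and its corollary.

\begin{theorem}\label{thm:main}
Let $m_c<m\le1$. There are $\eps_o\in(0,1]$ and $c\ge1$, depending only on $n,m,\nu,L$, with the following property. Let $\sigma>2$ and $F\in L^\sigma(\Omega_T,\R^{Nn})$, let $u$ be a weak solution of \eqref{eq:system} under the assumptions \eqref{eq:growth}, and put $\eps_1:=\min\{\eps_o,\sigma-2\}$. Then $Dv\in L^{2+\eps_1}_{\rm loc}(\Omega_T,\R^{Nn})$. For all $\eps\in(0,\eps_1]$ and all $Q_{2R}(z_o)\subseteq\Omega_T$ we have
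\begin{align*}
  \fint_{Q_R(z_o)}|Dv|^{2+\eps}\dz
  &\le c\bigg[1+\fint_{Q_{2R}(z_o)}\bigg[\frac{|u|^{1+m}}{R^{\frac{1+m}m}}+|F|^2\bigg]\dz\bigg]^{\frac{\eps d}2}
  \fint_{Q_{2R}(z_o)}|Dv|^2\dz\\
  &\quad+c\fint_{Q_{2R}(z_o)}|F|^{2+\eps}\dz .
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:main}
In the situation of Theorem~\ref{thm:main}, for all $\eps\in(0,\eps_1]$ and all $C_{2R}(z_o)\subseteq\Omega_T$ we have
\begin{align*}
  \fint_{C_R(z_o)}|Dv|^{2+\eps}\dz
  &\le\frac c{R^\eps}\bigg[1+\fint_{C_{2R}(z_o)}\big[|u|^{1+m}+R^2|F|^2\big]\dz\bigg]^{\frac{\eps d}2}
  \fint_{C_{2R}(z_o)}|Dv|^2\dz\\
  &\quad+c\fint_{C_{2R}(z_o)}|F|^{2+\eps}\dz .
\end{align*}
\end{corollary}

\section{Auxiliary material}\label{sec:aux}

For $a,b\in\R^N$ we have
\begin{align}
  |\beta(b)-\beta(a)|&\le c\,(|a|+|b-a|)^{p-2}|b-a|,\label{eq:upper}\\
  (\beta(b)-\beta(a))\cdot(b-a)&\ge\tfrac1c\,(|a|+|b-a|)^{p-2}|b-a|^2.\label{eq:lower}
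\end{align}
The first inequality follows from the mean value theorem. The second holds because its left-hand side equals $\frac12(|a|^{p-2}+|b|^{p-2})|b-a|^2+\frac12(|b|^{p-2}-|a|^{p-2})(|b|^2-|a|^2)$.

We quote three standard inequalities for scalar functions $f$. The Hardy--Littlewood maximal operator $M$ on $\R^n$ satisfies \cite[Chapter~I, \S1]{Stein}
\begin{equation}\label{eq:weaktype}
  |\{Mf>2\mu\}|\le\frac c\mu\int_{\{|f|>\mu\}}|f|\dx\qquad\text{for }f\in L^1(\R^n),\ \mu>0.
\end{equation}
If $B$ is a ball of radius $r$, $f\in W^{1,2}(B)$ and $(f)_B:=\fint_Bf\dx$, then the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{eq:SP}
  \bigg[\fint_B|f-(f)_B|^p\dx\bigg]^{\frac1p}\le c\,r\bigg[\fint_B|Df|^q\dx\bigg]^{\frac1q},
\end{equation}
and the Gagliardo--Nirenberg inequality \cite{Nirenberg}, combined with Poincar\'e's inequality, gives
\begin{equation}\label{eq:GN}
  \int_B|f-(f)_B|^{2+\frac{2p}n}\dx\le c\int_B|Df|^2\dx\,\bigg[\int_B|f|^p\dx\bigg]^{\frac2n}.
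\end{equation}
The following consequence of \eqref{eq:SP} is well known.

\begin{lemma}\label{lem:pointwise}
If $x$ is a Lebesgue point of $V\in W^{1,2}(\R^n,\R^N)$, then for all $r>0$
\[
  \bigg[\fint_{B_r(x)}|V-V(x)|^p\dy\bigg]^{\frac1p}\le c\,r\,\big[M(|DV|^q)(x)\big]^{\frac1q}.
\]
\end{lemma}

\begin{proof}
Let $f:=|V-V(x)|$, so that $|Df|\le|DV|$, and let $f_i$ be its mean over $B_{2^{-i}r}(x)$. Then $f_i\to0$, and $|f_i-f_{i+1}|\le c\,2^{-i}r\,[M(|DV|^q)(x)]^{1/q}$ by \eqref{eq:SP}. Summation bounds $f_0$, and one more application of \eqref{eq:SP} proves the claim.
\end{proof}

\section{Projection onto Lipschitz maps}\label{sec:proj}

This section involves neither time nor the differential equation. We write $L^p=L^p(\R^n,\R^N)$ and define
\[
  K_\lambda:=\{w\in L^p\cap W^{1,1}_{\rm loc}:|Dw|\le\lambda\text{ a.e.}\}\quad\text{for }0<\lambda<\infty,
  \qquad K_\infty:=L^p .
\]
These are closed convex subsets of $L^p$. For $\lambda<\infty$ we identify $w\in K_\lambda$ with its $\lambda$-Lipschitz representative, which is bounded since $w\in L^p$. For $V\in L^p$ let
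\begin{equation}\label{eq:J}
  J_\lambda(V):=\max_{w\in K_\lambda}\int_{\R^n}\Big[\beta(V)\cdot w-\tfrac1p|w|^p\Big]\dx .
\end{equation}
The negative of this functional is continuous, strictly convex and coercive on $L^p$. Hence there is a unique maximizer $W=:P_\lambda V$, and it satisfies
\begin{equation}\label{eq:VI}
  \int_{\R^n}\big(\beta(W)-\beta(V)\big)\cdot(W-w)\dx\le0\qquad\text{for all }w\in K_\lambda .
\end{equation}
Note that $P_\lambda0=0$, $P_\infty V=V$ and $J_\infty(V)=\frac1{p'}\int|V|^p\dx$.

We record two consequences of \eqref{eq:VI}. Writing it for $V_1$ and $V_2$, each with the other projection as $w$, adding, and using \eqref{eq:lower} and H\"older's inequality, we get
\begin{equation}\label{eq:cont}
  \|P_\lambda V_1-P_\lambda V_2\|_{L^p}^{p-1}\le c\,\|\beta(V_1)-\beta(V_2)\|_{L^{p'}} .
\end{equation}
The choice $w=0$ gives $\int_{\{W\ne V\}}|W|^p\dx\le\int_{\{W\ne V\}}|V|^{p-1}|W|\dx$, and therefore
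\begin{equation}\label{eq:Lp}
  \int_{\{W\ne V\}}|W|^p\dx\le\int_{\{W\ne V\}}|V|^p\dx .
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:local}
There is $\kappa_o=\kappa_o(n,m)\in(0,1]$ with the following property. If $V\in L^p$, $0<\lambda<\infty$, $x\in\R^n$ and $a\in\R^N$ satisfy
\begin{equation}\label{eq:flat}
  \bigg[\fint_{B_r(x)}|V-a|^p\dy\bigg]^{\frac1p}\le\kappa_o\lambda r\qquad\text{for all }r>0,
\end{equation}
then $(P_\lambda V)(x)=a$.
\end{lemma}

\begin{proof}
Let $W:=P_\lambda V$ and $\alpha:=n+p+1$, and suppose that $W(x)\ne a$. Since $W$ is bounded and continuous, the set $\{y:\alpha|W(y)-a|\ge\lambda|y-x|\}$ is a compact neighborhood of $x$. Let $y_o$ be a point of this set at maximal distance $\varrho>0$ from $x$. We replace $V$, $W$ and $a$ by $V(x+\varrho\,\cdot)/(\lambda\varrho)$, $W(x+\varrho\,\cdot)/(\lambda\varrho)$ and $a/(\lambda\varrho)$. By homogeneity of \eqref{eq:J} and \eqref{eq:flat}, this reduces us to $x=0$ and $\lambda=|y_o|=1$. Then
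\begin{equation}\label{eq:cone}
  |W(y_o)-a|=\frac1\alpha,\qquad |W(y)-a|\le\frac{|y|}\alpha\quad\text{for }|y|\ge1 .
\end{equation}
Since $W$ is $1$-Lipschitz, we also have $|W-a|\le3\omega$ on $\R^n$, where $\omega(y):=\max\{1,|y|\}$.

Put $\eta:=\omega^{-\alpha}$. Then $D\eta=0$ in $B_1$ and $|D\eta|=\alpha\eta/|y|$ outside $B_1$, so \eqref{eq:cone} gives $|D\eta||W-a|\le\eta$ a.e. The map $w:=(1-\eta)W+\eta a\in L^p$ thus satisfies
\[
  |Dw|\le(1-\eta)|DW|+|D\eta||W-a|\le1,
\]
that is, $w\in K_1$. Since $W-w=\eta(W-a)$, inequality \eqref{eq:VI} yields
\begin{equation}\label{eq:compare}
  \int_{\R^n}\eta\,\big(\beta(W)-\beta(a)\big)\cdot(W-a)\dy
  \le3\int_{\R^n}\omega^{1-\alpha}\,|\beta(V)-\beta(a)|\dy .
\end{equation}
The integrand on the left is non-negative, and on $B_{1/(2\alpha)}(y_o)$ we have $|W-a|\ge\frac1{2\alpha}$ and $\eta\ge2^{-\alpha}$. By \eqref{eq:lower}, the left-hand side is at least $\frac1c(1+|a|)^{p-2}$. On the right we use \eqref{eq:upper} in the form
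\[
  |\beta(V)-\beta(a)|\le c\,(1+|a|)^{p-2}\big(|V-a|+|V-a|^{p-1}\big).
\]
By \eqref{eq:flat} and H\"older's inequality, the mean of the last factor over $B_{2^i}$ is at most $2\kappa_o2^{i(p-1)}$ for $i\ge0$. Splitting $\R^n$ into $B_1$ and the annuli $B_{2^i}\setminus B_{2^{i-1}}$, we bound the right-hand side of \eqref{eq:compare} by
\[
  c\,\kappa_o(1+|a|)^{p-2}\sum_{i=0}^\infty2^{i(1-\alpha)}\,2^{in}\,2^{i(p-1)}=2c\,\kappa_o(1+|a|)^{p-2}.
\]
The factor $(1+|a|)^{p-2}$ cancels, and we obtain $1\le c(n,m)\kappa_o$. This is false for small $\kappa_o$.
\end{proof}

\begin{proposition}\label{prop:measure}
There is $\kappa_1=\kappa_1(n,m)\in(0,1]$ such that, for all compactly supported $V\in W^{1,2}(\R^n,\R^N)$ and all $0<\lambda<\infty$,
\[
  |\{P_\lambda V\ne V\}|\le\frac c{\lambda^q}\int_{\{|DV|>\kappa_1\lambda\}}|DV|^q\dx .
\]
\end{proposition}

\begin{proof}
For small $\kappa_1$, Lemma~\ref{lem:pointwise} shows that \eqref{eq:flat} holds with $a=V(x)$ at every Lebesgue point $x$ with $M(|DV|^q)(x)\le2(\kappa_1\lambda)^q$. At these points $P_\lambda V=V$ by Lemma~\ref{lem:local}. Now apply \eqref{eq:weaktype}.
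\end{proof}

\section{Energy bounds}\label{sec:energy}

From here until Section~\ref{sec:scaling}, $u$ is a weak solution on the cylinder $C_2$ with
\[
  \mathcal E:=1+\int_{C_2}\big[|v|^p+|F|^2\big]\dz<\infty .
\]
By \eqref{eq:growth}, the flux satisfies
\begin{equation}\label{eq:flux}
  G\cdot Dv\ge\nu|Dv|^2-|F||Dv|,\qquad|G|\le L|Dv|+|F| .
\end{equation}
Given $\zeta\in C_0^\infty(C_2)$ with $0\le\zeta\le1$, we put
\[
  \psi:=\zeta^{p-1}\in C^1_0(C_2),\qquad V:=\zeta v,\qquad U:=\beta(V)=\psi u,
\]
and extend these functions by zero to $\R^{n+1}$. The following lemma is the only place where \eqref{eq:weak} is used.

\begin{lemma}\label{lem:chain}
Let $0<\lambda\le\infty$ and $W(t):=P_\lambda V(t)$. Then for every $\tau\in\R$
\[
  J_\lambda(V(\tau))=\int_{-\infty}^\tau\int_{B_2}\big[\partial_t\psi\,u\cdot W-G\cdot D(\psi W)\big]\dx\dt .
\]
\end{lemma}

\begin{proof}
Let $X:=W^{1,2}(B_2,\R^N)$. Since $X$ embeds into $L^p(B_2,\R^N)$, the formula
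\[
  \langle\ell(t),\varphi\rangle:=\int_{B_2\times\{t\}}\big[\partial_t\psi\,u\cdot\varphi-G\cdot D(\psi\varphi)\big]\dx,
  \qquad\varphi\in X,
\]
defines $\ell\in L^2(\R;X')$. By density we may test \eqref{eq:weak} with $\chi(t)\psi(x,t)\varphi(x)$, where $\chi\in C_0^\infty(\R)$. This shows that the continuous function $t\mapsto\int U(t)\cdot\varphi\dx$ has the weak derivative $\langle\ell,\varphi\rangle$. Hence, for all $t\in\R$, $h\ne0$ and $\varphi\in X$,
\[
  \int_{B_2}\big(U(t+h)-U(t)\big)\cdot\varphi\dx=h\,\langle\ell_h(t),\varphi\rangle,
  \qquad\ell_h(t):=\frac1h\int_t^{t+h}\ell(t')\,\mathrm dt' .
\]
Moreover, $\ell_h\to\ell$ in $L^2(\R;X')$ as $h\to0$.

The map $U\colon\R\to L^{p'}$ is continuous with compact support. By \eqref{eq:cont}, the same is true of $W\colon\R\to L^p$ and of $j(t):=J_\lambda(V(t))$. We also have $W\in L^2(\R;X)$, because $W=V$ if $\lambda=\infty$ and $|DW|\le\lambda$ otherwise. Since $W(t)$ is a competitor in \eqref{eq:J} at time $t+h$,
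\[
  j(t+h)-j(t)\ge\int_{B_2}\big(U(t+h)-U(t)\big)\cdot W(t)\dx=h\,\langle\ell_h(t),W(t)\rangle
  \quad\text{for a.e.\ }t .
\]
Multiply by $0\le\chi\in C_0^\infty(\R)$, integrate, and divide by $h$. The limits $h\downarrow0$ and $h\uparrow0$ give opposite inequalities, so that $-\int\chi'j\dt=\int\chi\langle\ell,W\rangle\dt$. Thus $j'=\langle\ell,W\rangle\in L^1(\R)$ in the sense of distributions, and the claim follows.
\end{proof}

The case $\lambda=\infty$ is the usual energy identity. We use it to control the large values of $v$, and this is where the exponent $d$ arises.

\begin{lemma}\label{lem:large}
There is $c_o=c_o(n,m,\nu,L)\ge1$ such that, with $\Lambda:=c_o\mathcal E^{d/2}$ and for all $\eps\in(0,\gamma]$,
\[
  \int_{C_{3/2}\cap\{|v|^{p/2}>\Lambda\}}|v|^{\frac p2(2+\eps)}\dz\le c\,\Lambda^\eps\int_{C_2}|Dv|^2\dz .
\]
\end{lemma}

\begin{proof}
Take $\lambda=\infty$ in Lemma~\ref{lem:chain}, with $\zeta=1$ on $C_{3/2}$ and $|D\zeta|+|\partial_t\zeta|\le c$. The integrand there equals
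\[
  (p-1)\zeta^{p-1}\partial_t\zeta\,|v|^p-\zeta^p\,G\cdot Dv-p\,\zeta^{p-1}G\cdot(v\otimes D\zeta).
\]
By \eqref{eq:flux}, the bound $\zeta^{p-1}\le\zeta^{p/2}$ and Young's inequality, it is at most $c\,(1+|v|^p+|F|^2)$. With $B:=B_{3/2}$ we conclude that
\[
  \int_B|v(t)|^p\dx\le c\,\mathcal E\qquad\text{for }|t|<\tfrac94 .
\]
Since $\mathcal E\ge1$ and $d\ge1$, we can choose $c_o$ so that the mean $\mu(t)$ of $|v(t)|$ over $B$ satisfies $(2\mu(t))^p\le\Lambda^2$ for these $t$. Then $|v|\le2(|v|-\mu)$ wherever $|v|^{p/2}>\Lambda$. We apply \eqref{eq:GN} to $f=|v(t)|$ and integrate in time. As $2+\frac{2p}n=\frac p2(2+\gamma)$, this gives
\[
  \int_{C_{3/2}\cap\{|v|^{p/2}>\Lambda\}}|v|^{\frac p2(2+\gamma)}\dz\le c\,\mathcal E^{\frac2n}\int_{C_2}|Dv|^2\dz .
\]
By \eqref{eq:exponents} we have $\mathcal E^{2/n}=\mathcal E^{d\gamma/2}\le\Lambda^\gamma$. It remains to note that $|v|^{\frac p2(\eps-\gamma)}\le\Lambda^{\eps-\gamma}$ on the domain of integration.
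\end{proof}

\section{Proof of the higher integrability}

\subsection{Estimate on super-level sets}
Fix radii $1\le r<s\le\frac32$, put $\delta:=s-r$, and define on $\R^{n+1}$
\[
  g:=|Dv|\,\mathbf 1_{C_s},\qquad H:=\Big[|F|+\delta^{-1}\big(1+|v|^{p/2}\big)\Big]\mathbf 1_{C_s}.
\]

\begin{proposition}\label{prop:level}
There is $\kappa=\kappa(n,m)\in(0,1]$ such that for all $0<\lambda<\infty$
\[
  \int_{C_r\cap\{g>\lambda\}}g^2\dz\le\frac14\int_{\{g>\lambda\}}g^2\dz
  +c\,\lambda^{2-q}\int_{\{g>\kappa\lambda\}}g^q\dz+c\int_{\{H>\kappa\lambda\}}H^2\dz .
\]
\end{proposition}

\begin{proof}
Choose $\zeta\in C_0^\infty(C_s)$ with $0\le\zeta\le1$, $\zeta=1$ on $C_r$ and $|D\zeta|+|\partial_t\zeta|\le c/\delta$. Let $W(t):=P_\lambda V(t)$ and $S:=C_s\cap\{V\ne W\}$. Then $DV=DW$ a.e.\ in $C_s\setminus S$. In particular, $C_r\cap\{g>\lambda\}\subseteq S$ up to a null set.

We apply Lemma~\ref{lem:chain} with $\tau=4$, once at the level $\infty$ and once at the level $\lambda$. Both left-hand sides vanish, and subtraction gives
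\begin{equation}\label{eq:identity}
  \int_SG\cdot D\big(\psi(V-W)\big)\dz=\int_S\partial_t\psi\,u\cdot(V-W)\dz .
\end{equation}
Here $D(\psi(V-W))=\zeta^pDv+Z$ with $Z:=\psi\,v\otimes D\zeta-\psi DW+(V-W)\otimes D\psi$. Since $|a|\le1+|a|^{p/2}$ for every vector $a$, and $\delta\le1$, we have on $C_s$
\begin{align*}
  |Z|&\le\lambda+c\,\delta^{-1}(|v|+|W|)\le\lambda+c\,\big(H+\delta^{-1}|W|^{p/2}\big),\\
  |\partial_t\psi\,u\cdot(V-W)|&\le c\,\delta^{-1}(|v|^p+|W|^p)\le c\,\big(H^2+\delta^{-2}|W|^p\big).
\end{align*}
Inserting these bounds and \eqref{eq:flux} into \eqref{eq:identity}, and using Young's inequality, we find
\[
  \int_S\zeta^pg^2\dz\le\frac14\int_Sg^2\dz+c\int_S\big[\lambda^2+H^2+\delta^{-2}|W|^p\big]\dz .
\]
Since $V=0$ outside $C_s$, inequality \eqref{eq:Lp} on the time slices gives $\int_S|W|^p\dz\le\int_S|V|^p\dz\le\delta^2\int_SH^2\dz$. Splitting the integrals of $g^2$ and $H^2$ on the right at the level $\lambda$, we arrive at
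\begin{equation}\label{eq:prelevel}
  \int_{C_r\cap\{g>\lambda\}}g^2\dz\le\frac14\int_{\{g>\lambda\}}g^2\dz+c\int_{\{H>\lambda\}}H^2\dz+c\,\lambda^2|S| .
\end{equation}
Finally, $|DV|\le c_1\max\{g,H\}$ with $c_1=c_1(n)\ge1$. Put $\kappa:=\kappa_1/c_1$. Proposition~\ref{prop:measure}, integrated in time, yields
\[
  \lambda^2|S|\le c\,\lambda^{2-q}\int_{\{g>\kappa\lambda\}}g^q\dz+c\,\lambda^{2-q}\int_{\{H>\kappa\lambda\}}H^q\dz .
\]
In the last term $\lambda^{2-q}H^q\le\kappa^{q-2}H^2$, so the claim follows from \eqref{eq:prelevel}.
\end{proof}

\subsection{Proof of the gradient estimate}
Let $0<\eps\le\min\{1,\gamma\}$ and assume that $F\in L^{2+\eps}(C_2,\R^{Nn})$. For $k>0$ define the non-decreasing, bounded function
\[
  \phi(\varrho):=\int_{C_\varrho}|Dv|^2\min\{|Dv|,k\}^\eps\dz,\qquad1\le\varrho\le\tfrac32 .
\]
Let $g_k:=\min\{g,k\}$ and $\lambda_1:=4\Lambda/(\kappa\delta)$, with $\Lambda$ from Lemma~\ref{lem:large}. We multiply the inequality of Proposition~\ref{prop:level} by $\eps\lambda^{\eps-1}$ and integrate over the (possibly empty) range $\lambda_1<\lambda<k$. By Fubini's theorem,
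\begin{align*}
  \int_{C_r}g^2\big(g_k^\eps-\lambda_1^\eps\big)_+\dz
  &\le\frac14\int_{C_s}g^2g_k^\eps\dz+\frac{c\,\eps}{2-q}\int_{C_s}g^q\Big(\frac{g_k}\kappa\Big)^{2-q+\eps}\dz\\
  &\quad+c\int_{\{H>\kappa\lambda_1\}}H^2\Big(\frac H\kappa\Big)^\eps\dz .
\end{align*}
Since $g^qg_k^{2-q}\le g^2$, there is $c_*=c_*(n,m,\nu,L)$ such that
\[
  \phi(r)\le\big(\tfrac14+c_*\eps\big)\phi(s)+\frac{c\,\Lambda^\eps}\delta\int_{C_2}|Dv|^2\dz+c\int_{\{H>4\Lambda/\delta\}}H^{2+\eps}\dz .
\]
We now fix $\eps_o:=\min\{1,\gamma,\frac1{4c_*}\}$ and assume $\eps\le\eps_o$. On $\{H>4\Lambda/\delta\}$ we have $H\le2|F|$ where $|v|^{p/2}\le\Lambda$, and $H\le|F|+2\delta^{-1}|v|^{p/2}$ where $|v|^{p/2}>\Lambda$. Hence Lemma~\ref{lem:large} controls the last integral, and for all $1\le r<s\le\frac32$
\[
  \phi(r)\le\tfrac12\phi(s)+\frac{c\,\Lambda^\eps}{(s-r)^3}\int_{C_2}|Dv|^2\dz+c\int_{C_2}|F|^{2+\eps}\dz .
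\]
We iterate this along the radii $r_i=\frac32-\frac12(\frac78)^i$, $i\ge0$. The resulting series converge because $\frac12(\frac87)^3<1$, and $2^{-i}\phi(r_i)\to0$ because $\phi$ is bounded. This bounds $\phi(1)$ independently of $k$. Letting $k\to\infty$ and recalling that $\Lambda=c_o\mathcal E^{d/2}$, we obtain
\begin{equation}\label{eq:unit}
  \int_{C_1}|Dv|^{2+\eps}\dz\le c\,\mathcal E^{\frac{\eps d}2}\int_{C_2}|Dv|^2\dz+c\int_{C_2}|F|^{2+\eps}\dz
\end{equation}
for all $\eps\in(0,\eps_o]$, with $c=c(n,m,\nu,L)$.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:scaling}
We may assume that $|u|^{1+m}$ is integrable on the larger cylinder. Otherwise either the right-hand side of the asserted estimate is infinite, or $Dv=0$ on that cylinder.

For the theorem, let $\Phi(x,t):=(x_o+Rx,t_o+R^pt)$ and
\[
  \tilde u:=R^{-\frac1m}u\circ\Phi,\qquad\tilde G:=G\circ\Phi,\qquad\tilde F:=F\circ\Phi .
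\]
Then $\tilde v=R^{-1}v\circ\Phi$ and $D\tilde v=(Dv)\circ\Phi$. The relations \eqref{eq:weak} and \eqref{eq:flux}, which are all that we used about the system, hold for the rescaled functions on $Q_2$ with the same $\nu$ and $L$. Since $C_1=Q_1$ and $C_2\subseteq Q_2$, estimate \eqref{eq:unit} for $\tilde u$ gives the estimate of Theorem~\ref{thm:main}. Its right-hand side is finite whenever $Q_{2R}(z_o)\Subset\Omega_T$, so $Dv\in L^{2+\eps_1}_{\rm loc}(\Omega_T,\R^{Nn})$.

For the corollary, take instead $\Phi(x,t):=(x_o+Rx,t_o+R^2t)$ and $\tilde u:=u\circ\Phi$, $\tilde G:=R\,G\circ\Phi$, $\tilde F:=R\,F\circ\Phi$. Again \eqref{eq:weak} and \eqref{eq:flux} are preserved, and \eqref{eq:unit} divided by $R^{2+\eps}$ is the assertion. \qed

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

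\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{BDGL} V.~B\"ogelein, F.~Duzaar, U.~Gianazza and N.~Liao, \emph{Local boundedness and higher integrability for the sub-critical singular porous medium system}, arXiv:2501.09486.

\bibitem{BDKS} V.~B\"ogelein, F.~Duzaar, R.~Korte and C.~Scheven, \emph{The higher integrability of weak solutions of porous medium systems}, Adv. Nonlinear Anal. 8 (2019), 1004--1034.

\bibitem{BDS} V.~B\"ogelein, F.~Duzaar and C.~Scheven, \emph{Higher integrability for the singular porous medium system}, J. Reine Angew. Math. 767 (2020), 203--230; arXiv:1811.09241.

\bibitem{Bregman} L.~M. Bregman, \emph{The relaxation method of finding the common point of convex sets and its application to the solution of problems in convex programming}, USSR Comput. Math. Math. Phys. 7 (1967), 200--217.

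\bibitem{Brezis} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BLR} S.~Buccheri, T.~Leonori and J.~D. Rossi, \emph{The best approximation of a given function in $L^2$-norm by Lipschitz functions with gradient constraint}, Adv. Calc. Var., doi:10.1515/acv-2023-0058.

\bibitem{Gehring} F.~W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973), 265--277.

\bibitem{GS1} U.~Gianazza and S.~Schwarzacher, \emph{Self-improving property of degenerate parabolic equations of porous medium-type}, Amer. J. Math. 141 (2019), 399--446.

\bibitem{GS2} U.~Gianazza and S.~Schwarzacher, \emph{Self-improving property of the fast diffusion equation}, J. Funct. Anal. 277 (2019), 108291.

\bibitem{GiSt} M.~Giaquinta and M.~Struwe, \emph{On the partial regularity of weak solutions of nonlinear parabolic systems}, Math. Z. 179 (1982), 437--451.

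\bibitem{KL1} J.~Kinnunen and J.~L. Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. 102 (2000), 253--271.

\bibitem{KL2} J.~Kinnunen and J.~L. Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. 40 (2002), 105--132.

\bibitem{KK} S.~Kislyakov and N.~Kruglyak, \emph{Extremal problems in interpolation theory, Whitney--Besicovitch coverings, and singular integrals}, Birkh\"auser, 2013.

\bibitem{Lewis} J.~L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem{Li} Q.~Li, \emph{On the local boundedness and higher integrability for the subcritical doubly nonlinear parabolic systems}, arXiv:2608.19909.

\bibitem{ME} N.~G. Meyers and A.~Elcrat, \emph{Some results on regularity for solutions of non-linear elliptic systems and quasi-regular functions}, Duke Math. J. 42 (1975), 121--136.

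\bibitem{MSS} K.~Moring, L.~Sch\"atzler and C.~Scheven, \emph{Higher integrability for singular doubly nonlinear systems}, arXiv:2312.04220.

\bibitem{Nirenberg} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{Stein} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
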